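\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fi}{\mathscr{F}_{\uparrow}}
\newcommand{\Lip}{\mathcal{L}ip_1}
\newcommand{\conc}{d_{\mathrm{conc}}}
\newcommand{\prok}{d_{\mathrm{P}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OD}{ObsDiam}
\DeclareMathOperator{\diam}{diam}

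\title{Continuity and discontinuity of product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazukawa proved that concentration of metric measure spaces passes to their products. We extend this theorem to the case where one sequence is only Cauchy for the observable distance and the other converges to an arbitrary pyramid. We show that it fails for two arbitrary pyramids. We also determine, up to constants, the modulus of continuity of the $l_p$-product for every $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the continuity of the product of metric measure spaces (mm-spaces for short). Gromov \cite{G} defined the observable distance $\conc$ on the set $\X$ of isomorphism classes of mm-spaces, and convergence for this distance is called concentration. Many natural sequences have no limit in $\X$. The products $S^1\times\dots\times S^n$ of unit spheres form a Cauchy sequence which does not concentrate to any mm-space, and the spheres $S^n(\sqrt n)$ do not even form a Cauchy sequence. Both sequences converge in Gromov's compactification $\Pi$ of $\X$, the space of pyramids with the weak topology (see \cite{S}). The limits of $\conc$-Cauchy sequences are called concentrated pyramids.

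Let $\F$ be the set of continuous functions $F\colon[0,+\infty)^2\to[0,+\infty)$ such that $F(d_X,d_Y)$ is a metric on $X\times Y$ for all metric spaces $X$ and $Y$. Let $\Fi$ be the set of isotones in $\F$, that is, of the members nondecreasing in each variable. For mm-spaces $X$ and $Y$ we put
\[
X\times_FY:=(X\times Y,\,F(d_X,d_Y),\,m_X\otimes m_Y),
\]
and we write $X\times_pY$ if $F$ is the $l_p$-norm $F_p$. Suppose that $F_n\to F$ pointwise in $\F$. Extending an observation of Gromov, Kazukawa \cite[Theorem 1.1]{K1} proved that $X_n\times_{F_n}Y_n$ concentrates to $X\times_FY$ for all sequences $X_n$, $Y_n$ concentrating to mm-spaces $X$, $Y$ if and only if
\begin{equation}\label{A}
\lim_{n\to\infty}\Bigl(F_n(s,t)-\inf_{s'\ge s,\,t'\ge t}F_n(s',t')\Bigr)=0\quad\text{for all }s,t\ge0. \tag{A}
\end{equation}
This condition forces $F\in\Fi$. His proof partitions both limits into finitely many small sets, so it needs them to be mm-spaces, and it gives no rate in terms of $\conc$ alone.

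Later, Kazukawa \cite{K2} treated weak convergence for the metric transformation of a single sequence. Esaki, Kazukawa and Mitsuishi \cite{EKM} defined the $l_p$-product of pyramids, and their definition gives a pyramid $\cP\times_F\cQ$ for any $F\in\Fi$. Gigli, Suzuki and Vincini \cite{GSV} represented pyramids by extended mm-spaces. To our knowledge, the following question has remained unanswered: {\it if $X_n$ and $Y_n$ converge weakly to pyramids $\cP$ and $\cQ$, do their products converge weakly to $\cP\times_F\cQ$?} We prove that the answer is yes if one of the two limits is concentrated, and no in general. We use the additional condition
\begin{equation}\label{B}
\limsup_{n\to\infty}\,\sup_{t\ge0}F_n(s,t)\le\sup_{t\ge0}F(s,t)\quad\text{for all }s\ge0, \tag{B}
\end{equation}
which is a two-variable form of a condition in \cite{K2}.

\begin{thm}\label{main}
Let $F_n\in\F$ converge pointwise to $F\in\Fi$.
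\begin{enumerate}
\item Condition \eqref{A} is equivalent to the following. If $\{X_n\}$ and $\{Y_n\}$ are $\conc$-Cauchy sequences with weak limits $\cP$ and $\cQ$, then $\{X_n\times_{F_n}Y_n\}$ is $\conc$-Cauchy with weak limit $\cP\times_F\cQ$.
\item Conditions \eqref{A} and \eqref{B} together are equivalent to the following. If $\{X_n\}$ is a $\conc$-Cauchy sequence with weak limit $\cP$, and $Y_n$ converges weakly to any pyramid $\cQ$, then $X_n\times_{F_n}Y_n$ converges weakly to $\cP\times_F\cQ$.
\end{enumerate}
\end{thm}

Both conditions hold if $F_n=F$ for all $n$, or if $F_n=F_{p_n}$ with $p_n\to p$ in $[1,+\infty]$. Taking one-point spaces for $X_n$ in (2) gives back the sufficiency part of \cite[Theorem 1.1]{K2}.

\begin{cor}\label{cor}
For $F\in\Fi$, the map $\times_F\colon\Pi\times\Pi\to\Pi$ is continuous at every $(\cP,\cQ)$ such that $\cP$ or $\cQ$ is concentrated.
\end{cor}

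The Cauchy assumption in Theorem \ref{main}~(2) cannot be removed for any $F$.

\begin{thm}\label{counter}
Let $F\in\Fi$. There are two weakly convergent sequences $\{X_n\}$ and $\{Y_n\}$ of finite mm-spaces with uniformly bounded diameters such that $\{X_n\times_FY_n\}$ does not converge weakly. Moreover, the map $\cQ\mapsto\cP\times_F\cQ$ is discontinuous for some pyramid $\cP$, and $\times_F\colon\X\times\X\to\X$ has no separately continuous extension $\Pi\times\Pi\to\Pi$.
\end{thm}

Our last topic is the rate of convergence. For the box distance, the $l_p$-product is $1$-Lipschitz in each factor \cite[Proposition 4.1]{K1}. For the observable distance the answer depends on $p$. Let $\omega_p(\eps,D)$ be the supremum of $\conc(X\times_pZ,Y\times_pW)$ over all mm-spaces of diameter at most $D$ with $\conc(X,Y)\le\eps$ and $\conc(Z,W)\le\eps$.

\begin{thm}\label{rate}
Put $\alpha:=1$ if $p=1$, $\alpha:=2/3$ if $1<p<+\infty$, and $\alpha:=1/2$ if $p=+\infty$. There is a constant $C_p$ depending only on $p$ such that
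\[
C_p^{-1}\min\{1,D^{1-\alpha}\eps^{\alpha}\}\le\omega_p(\eps,D)\le C_p\min\{1,D^{1-\alpha}\eps^{\alpha}\}
\]
for $0<\eps\le\min\{1,D\}$. In particular, $\times_p$ is not uniformly continuous on $\X\times\X$ if $p>1$. For $p=1$, all mm-spaces satisfy
\[
\conc(X\times_1Z,Y\times_1W)\le2\conc(X,Y)+2\conc(Z,W).
\]
\end{thm}

\begin{rem}
We do not determine all the points of continuity of $\times_F$ on $\Pi\times\Pi$, and we do not claim that the constants in Theorem \ref{rate} are optimal.
\end{rem}

Theorem \ref{rate} is proved in Section 3, Theorem \ref{main} and Corollary \ref{cor} in Section 4, and Theorem \ref{counter} in Section 5. The positive results rest on an order-preserving way to approximate the Lipschitz functions on one space by those on another. Its monotonicity comes from the lattice argument of Topkis \cite{T}. Measuring a function by the covers of its violating pairs is standard in property testing; see \cite{CDJS}, which contains a dimension reduction theorem for $l_1$-type conditions on grids. The use of congruence quotients in Section 5 is borrowed from Bernshteyn \cite{B}, who showed that the product of weak equivalence classes of group actions may be discontinuous. The additional task here is to make the group action visible to Lipschitz maps.

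\section{Preliminaries}

Our reference for Sections 2.1 and 2.2 is \cite{S}.

\subsection{Box distance and observable distance}
An {\it mm-space} $X$ is a complete separable metric space with a Borel probability measure $m_X$, and we identify it with the support of $m_X$. We write $\Lip(X)$, or $\Lip(d)$ for a pseudometric $d$, for the set of real $1$-Lipschitz functions. The {\it Ky Fan distance} between functions $f,g$ on a probability space $(\Omega,\mu)$ is the infimum of $\eps>0$ with $\mu(|f-g|>\eps)\le\eps$.

\begin{dfn}[Observable distance]
For a coupling $\pi$ of $m_X$ and $m_Y$, regard $\Lip(X)$ and $\Lip(Y)$ as sets of functions on $(X\times Y,\pi)$, and take their Hausdorff distance for the Ky Fan metric. The infimum of this quantity over $\pi$ is $\conc(X,Y)$.
\end{dfn}

This agrees with the definition by parameters, since a pair of parameters induces a coupling and every coupling has a parameter (cf.~\cite{N}). The {\it box distance} $\square$ is a metric on $\X$ with $\conc\le\square$. It satisfies $\square((X,\mu),(X,\nu))\le2\prok(\mu,\nu)$, where $\prok$ is the Prokhorov distance. The diameter is $\square$-lower semicontinuous, and every mm-space is a $\square$-limit of finite mm-spaces of no larger diameter.

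For $\kappa>0$, the {\it observable diameter} $\OD(X;-\kappa)<+\infty$ is the infimum of those $D$ for which every $f\in\Lip(X)$ lies in an interval of length $D$ outside a set of measure at most $\kappa$. The definitions give
\begin{equation}\label{od}
\OD(Y;-(\kappa+\theta))\le\OD(X;-\kappa)+2\theta\quad\text{if }\conc(X,Y)<\theta.
\end{equation}

We often use the following form of McShane's extension. Let $j$ be a map from a set $A$ to a pseudometric space $(\Omega,d)$, and let $u\colon A\to\R$ satisfy $u(a)-u(b)\le d(j(a),j(b))+2\gamma$ for all $a,b$. Then $g:=\gamma+\inf_b(u(b)+d(\cdot,j(b)))$ is $1$-Lipschitz and $|g\circ j-u|\le\gamma$.

\subsection{Pyramids}
We write $Y\prec X$ if there is a measure-preserving $1$-Lipschitz map $X\to Y$.

\begin{dfn}[Pyramid]
A {\it pyramid} is a nonempty $\square$-closed subset of $\X$ which is directed and downward closed for $\prec$. Pyramids $\cP_n$ {\it converge weakly} to $\cP$ if $\square(X,\cP_n)\to0$ for $X\in\cP$ and $\liminf_n\square(X,\cP_n)>0$ for $X\notin\cP$. An mm-space $X$ is identified with the pyramid $\cP_X:=\{Y\mid Y\prec X\}$.
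\end{dfn}

\begin{thm}[{\cite[Chapters 6 and 7]{S}}]\label{facts}
\
\begin{enumerate}
\item Weak convergence is induced by a metric $\rho$ on $\Pi$ such that $\Pi$ is compact and $\rho(\cP_X,\cP_Y)\le\conc(X,Y)$.
\item The map $X\mapsto\cP_X$ extends to a topological embedding of the completion of $(\X,\conc)$ into $\Pi$. In particular, a sequence of mm-spaces converging weakly to a concentrated pyramid is $\conc$-Cauchy.
\item A sequence $X_1\prec X_2\prec\cdots$ converges weakly to the $\square$-closure of $\bigcup_n\cP_{X_n}$. Every pyramid is the limit of such a sequence, called an approximation of it.
\end{enumerate}
\end{thm}

A {\it cube} is a space $I=[0,L]^N$ with the $l_\infty$-norm $\|\cdot\|$.

\begin{lem}\label{cube}
Every mm-space $M$ is a $\square$-limit of spaces $(I,\nu)\prec M$ with $I$ a cube. If $Z_n$ converges weakly to $\cR$ and $I$ is a cube, then $(I,\nu)\in\cR$ if and only if there are $1$-Lipschitz maps $f_n\colon Z_n\to I$ with $(f_n)_*m_{Z_n}\to\nu$ weakly.
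\end{lem}

\begin{proof}
The first statement is \cite[Corollary 4.48]{S} followed by truncation and translation. The `if' part follows from $\square\le2\prok$. Conversely, let $M_n\prec Z_n$ $\square$-converge to $(I,\nu)$. There are $\eps_n$-mm-isomorphisms $M_n\to(I,\nu)$ with $\eps_n\to0$ \cite[Lemma 4.22]{S}. By McShane's extension and truncation in each coordinate, we may replace them by $1$-Lipschitz maps to $I$ whose laws still converge to $\nu$.
\end{proof}

\subsection{Product spaces}

\begin{lem}[{\cite[Sections 3.1 and 4.1]{K1}}]\label{mpf}
\
\begin{enumerate}
\item Every $F\in\F$ is subadditive, and $F(s,t)\le2F(s',t')$ if $s\le2s'$ and $t\le2t'$. A subadditive isotone which vanishes exactly at the origin and is continuous there belongs to $\Fi$.
\item Let $F_n\to F$ pointwise in $\F$. Then the convergence is uniform on compact sets. If $X_n\to X$ and $Y_n\to Y$ for $\square$, then $X_n\times_{F_n}Y_n\to X\times_FY$ for $\square$.
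\end{enumerate}
\end{lem}

\begin{dfn}[Product of pyramids]
For $F\in\Fi$ and $\cP,\cQ\in\Pi$, let $\cP\times_F\cQ$ be the $\square$-closure of the union of $\cP_{X\times_FY}$ over $X\in\cP$ and $Y\in\cQ$.
\end{dfn}

Since $F$ is an isotone, $\times_F$ is monotone for $\prec$. Hence the spaces $X\times_FY$ form a directed family and $\cP\times_F\cQ$ is a pyramid, as in \cite{EKM}. We have $\cP_X\times_F\cP_Y=\cP_{X\times_FY}$.

\begin{lem}\label{lsc}
Let $F_n\to F$ pointwise in $\Fi$, and let $\cP_n\to\cP$ and $\cQ_n\to\cQ$ weakly. Every subsequential weak limit of $\cP_n\times_{F_n}\cQ_n$ contains $\cP\times_F\cQ$. If $F_n=F$, $\cP_n\subset\cP$ and $\cQ_n\subset\cQ$ for all $n$, then $\cP_n\times_F\cQ_n\to\cP\times_F\cQ$ weakly.
\end{lem}

\begin{proof}
Any $X\in\cP$ and $Y\in\cQ$ are $\square$-limits of some $X_n\in\cP_n$ and $Y_n\in\cQ_n$. By Lemma \ref{mpf}~(2), $X\times_FY$ lies in every subsequential limit, which proves the first statement. In the second, the opposite inclusion holds because $\cP\times_F\cQ$ is $\square$-closed.
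\end{proof}

\section{Observable distance between product spaces}

The main goal of this section is the following proposition. None of its bounds depends on $Z$.

\begin{prop}\label{key}
Let $X$, $Y$ and $Z$ be mm-spaces with $\conc(X,Y)<\eps$.
\begin{enumerate}
\item We have $\conc(X\times_1Z,Y\times_1Z)\le2\eps$.
\item Let $F\in\Fi$, and let $\OD(X;-\kappa)$ and $\OD(Y;-\kappa)$ be less than $D$. Then, for any $\eta>0$,
\[
\conc(X\times_FZ,Y\times_FZ)\le\max\Bigl\{2\kappa+2\eps+\frac{4F(D,0)\,\eps}{\eta},\ \eta+F(\eps,0)\Bigr\}.
\]
\item If $1<p<+\infty$ and $\diam X,\diam Y,\eps\le D$, then
\[
\conc(X\times_pZ,Y\times_pZ)\le C_pD^{1/3}\eps^{2/3}
\]
for a constant $C_p$ depending only on $p$.
\end{enumerate}
\end{prop}

By Lemma \ref{mpf}~(2) and \eqref{od}, it suffices to treat finite spaces; in (2) we increase $\kappa$ slightly and pass to the limit. So let $X,Y,Z$ be finite. Take a coupling $\mu$ of $m_X$ and $m_Y$ for which the Hausdorff distance is less than $\eps$. Let $\Omega$ be its support, and let $d$ and $d'$ be the pullbacks of $d_X$ and $d_Y$ to $\Omega$. We keep this notation in Sections 3.1 and 3.2.

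\subsection{A monotone projection}
A pair $(a,b)$ in $\Omega$ is {\it violating} for $u\colon\Omega\to\R$ if $u(a)-u(b)>d'(a,b)+2\eps$. A {\it cover} for $u$ is a subset of $\Omega$ meeting every violating pair, and $v(u)$ denotes the least measure of a cover. By McShane's extension, $C$ is a cover if and only if some $g\in\Lip(d')$ satisfies $|u-g|\le\eps$ outside $C$. Hence
\begin{equation}\label{H}
v(u)\le\eps\quad\text{for all }u\in\Lip(d).
\end{equation}

\begin{lem}\label{proj}
There is a map $T\colon\R^\Omega\to\Lip(d')$ with the following properties.
\begin{enumerate}
\item If $u+w\le c$ on $\Omega$ for a constant $c$, then $Tu+Tw\le c$ on $\Omega$.
\item $\mu(Tu<u-\eps)\le v(u)$ for all $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E_u(g):=\int\max\{|g-u|-\eps,0\}\,d\mu$. The minimizers of $E_u$ on $\Lip(d')$ form a nonempty compact set. Let $u\le u'$, and let $g$ and $g'$ be minimizers for $u$ and $u'$. The convexity of $x\mapsto\max\{|x|-\eps,0\}$ gives
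\[
E_u(g\wedge g')+E_{u'}(g\vee g')\le E_u(g)+E_{u'}(g'),
\]
so $g\wedge g'$ is a minimizer for $u$. The case $u=u'$ shows that the minimizer of least integral is the pointwise smallest one. We call it $Tu$. The general case then shows that $Tu\le g'$ for any minimizer $g'$ for $u'\ge u$. Since $c-Tw$ is a minimizer for $c-w$, we obtain (1).

For (2), put $g:=Tu$. Take a cover $C$ with $\mu(C)=v(u)$, and $g'\in\Lip(d')$ with $|u-g'|\le\eps$ outside $C$. Let $S:=\{g<g'\}$. For small $\tau>0$ we have $g+\tau1_S=g\vee(g'\wedge(g+\tau))\in\Lip(d')$. The right derivative of $E_u(g+\tau1_S)$ at $\tau=0$ is therefore nonnegative, that is,
\[
\mu(S\cap\{g<u-\eps\})\le\mu(S\cap\{g\ge u+\eps\}).
\]
The sets $S\cap\{g\ge u+\eps\}$ and $\{g<u-\eps\}\setminus S$ are disjoint, and $|u-g'|>\eps$ on both. So their measures add up to at most $\mu(C)$, and (2) follows.
\end{proof}

We say that $a$ is {\it good} for $u$ if $Tu(a)\ge u(a)-\eps$. The points which are not good have measure at most $v(u)$. If $u+w\le c$ on $\Omega$, $a$ is good for $u$, and $b$ is good for $w$, then Lemma \ref{proj}~(1) and $Tw\in\Lip(d')$ give
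\begin{equation}\label{star}
u(a)+w(b)\le c+d'(a,b)+2\eps.
\end{equation}

The next lemma is needed only for Proposition \ref{key}~(3).

\begin{lem}\label{local}
Let $\Phi_j\in\Lip(d)$, $j\in J$, be finitely many functions with $0\le\Phi_j\le H$, and put $S_j:=\{\Phi_j>0\}$. If $d(S_i,S_j)\ge2H$ for $i\ne j$, then $\sum_jv(\Phi_j)\le9\eps$.
\end{lem}

\begin{proof}
Call a pair $(a,b)$ {\it close} if $a\in S_i$ and $b\in S_j$ with $i\ne j$, and $d'(a,b)<2H-2\eps$. For each $J'\subset J$, take a cover $C_{J'}$ of measure at most $\eps$ for $\min\{2H,d(\cdot,\bigcup_{i\in J'}S_i)\}$. A given close pair meets $C_{J'}$ whenever $J'$ contains exactly one of $i$ and $j$, hence for at least half of all $J'$. Let $E$ be the set of points lying in $C_{J'}$ for at least a quarter of all $J'$. Then $\mu(E)\le4\eps$, and $E$ meets every close pair. In particular, the sets $V_j:=\{b\mid d'(b,S_j\setminus E)<H-2\eps\}$ are disjoint.

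Let $C$ be a cover of measure at most $\eps$ for $\Phi:=\max_j\Phi_j$. Suppose that $(a,b)$ is violating for $\Phi_j$. Then $a\in S_j$ and $d'(a,b)<H-2\eps$. If $a\notin E$, then $a,b\in V_j$. If also $b\notin E$, then $b\notin S_i$ for $i\ne j$, so $\Phi=\Phi_j$ at $a$ and $b$, and the pair meets $C$. Thus $(S_j\cap E)\cup(V_j\cap(E\cup C))$ is a cover for $\Phi_j$. The measures of these covers add up to at most $4\eps+5\eps$.
\end{proof}

\subsection{Upper estimates}
Fix $F\in\Fi$. By a {\it section} we mean a function in $\Lip(F(d,0))$.

\begin{lem}\label{transfer}
Suppose that each section $u$ is assigned a set $G(u)\subset\Omega$ of measure at least $1-\beta$, in such a way that for all sections $u,w$ and all $t\ge0$, the condition
\begin{equation}\label{pair}
u(a)+w(b)\le F(d(a,b),t)\quad\text{for all }a,b\in\Omega
\end{equation}
implies $u(a)+w(b)\le F(d'(a,b),t)+2\gamma$ for $a\in G(u)$ and $b\in G(w)$. Then every function in $\Lip(X\times_FZ)$ is within Ky Fan distance $\max\{2\beta,\gamma\}$ of $\Lip(Y\times_FZ)$ on $(\Omega\times Z,\mu\otimes m_Z)$.
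\end{lem}

\begin{proof}
Let $f\in\Lip(X\times_FZ)$. The sections $u=f(\cdot,z)$ and $w=-f(\cdot,z')$ satisfy \eqref{pair} with $t=d_Z(z,z')$. The set of $(a,z)$ with $a\in G(f(\cdot,z))\cap G(-f(\cdot,z))$ has measure at least $1-2\beta$. On this set $f$ is $1$-Lipschitz for $F(d',d_Z)$ up to the additive error $2\gamma$. We apply McShane's extension.
\end{proof}

The assumptions of Proposition \ref{key} are symmetric in $X$ and $Y$, so it remains to construct the sets $G(u)$.

\begin{proof}[Proof of Proposition \ref{key} {\rm(1)} and {\rm(2)}]
For (1), let $G(u)$ be the set of good points for $u$. Condition \eqref{pair} gives $u+w\le t$. By \eqref{H} and \eqref{star}, Lemma \ref{transfer} applies with $\beta=\gamma=\eps$.

For (2), let $u$ be a section. Subadditivity gives $F(s,0)\le F(D,0)(s+D)/D$. Thus $Du/F(D,0)$ is uniformly within $D/2$ of a member of $\Lip(d)$. Consequently $u$ lies in an interval $[m,m+2F(D,0)]$ outside a set of measure at most $\kappa$. Consider the nonempty sets among $A_j:=\{u\ge m+j\eta\}$ for integers $0\le j\le2F(D,0)/\eta$. Let $G(u)$ consist of the points at which $u$ lies in this interval and which are good for every $-d(\cdot,A_j)$. By \eqref{H} we may take $\beta=\kappa+\eps+2F(D,0)\eps/\eta$.

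Assume \eqref{pair}, and let $a\in G(u)$ and $b\in G(w)$. One of the sets $A_j$, say $A$, contains $a$ and satisfies $u\ge u(a)-\eta$ on $A$. Choose $B\ni b$ likewise for $w$. Since $-d(\cdot,A)-d(\cdot,B)\le-d(A,B)$, inequality \eqref{star} yields $d(A,B)\le d'(a,b)+2\eps$. Applying \eqref{pair} to a pair realizing $d(A,B)$, we get
\[
u(a)+w(b)-2\eta\le F(d(A,B),t)\le F(d'(a,b),t)+2F(\eps,0).
\]
So we may take $\gamma=\eta+F(\eps,0)$.
\end{proof}

For $1<p<+\infty$ and $t\ge0$, put $h(r):=F_p(r,t)$. Let $k(s):=(s^p-t^p)^{1/p}$ for $s\ge t$, and $k(s):=0$ for $s<t$. On $[t,+\infty)$ the function $k$ is the inverse of $h$ and is increasing and concave. For $s=t+\sigma>t$, we have $k'/k=s^{p-1}/(s^p-t^p)$ and $-k''/k=(p-1)s^{p-2}t^p/(s^p-t^p)^2$. Together with $s^{p-1}\sigma\le s^p-t^p\le ps^{p-1}\sigma$, this gives
\begin{equation}\label{k}
k(s)\ge\sigma,\qquad\frac1{p\sigma}\le\frac{k'(s)}{k(s)}\le\frac1\sigma,\qquad-\frac{k''(s)}{k(s)}\le\frac{p}{\sigma^2}.
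\end{equation}
In particular, $k(t+x\sigma)\ge x^{1/p}k(t+\sigma)$ for $x\ge1$.

\begin{proof}[Proof of Proposition \ref{key} {\rm(3)}]
We replace the level sets in the previous proof by parabolas, which can be spaced more widely. Put $\eta:=D^{1/3}\eps^{2/3}\ge\eps$ and $L:=17^p$. A {\it scale} is a pair $(R,S)$ of numbers of the form $2^{-i}D$, $i=0,1,\dots$, with $256\eta\le S\le R$. For a scale we put
\[
e:=\sqrt{\eta S}\le S/16,\qquad B:=48pR/S^2.
\]
Given a section $u$, call $x\in\Omega$ {\it flat} if $u(y)\le u(x)+LS$ whenever $d(x,y)\le8R$. For $c\in e\Z$, let $N_c$ be the set of flat points $y$ with $|u(y)-c|\le S/16$. If $N_c\neq\emptyset$, we define
\[
W_c(y):=2R-B(u(y)-c)^2,\qquad\Phi_c(x):=\max\Bigl\{0,\ \max_{y\in N_c}\bigl(W_c(y)-d(x,y)\bigr)\Bigr\}.
\]
Let $G(u)$ be the set of points that are good for all the functions $\Phi_c$ of all scales.

We first estimate $\beta$. We have $\Phi_c\in\Lip(d)$ and $0\le\Phi_c\le2R$, and $\Phi_c$ vanishes outside the $2R$-neighborhood of $N_c$. If $|c-c'|>(L+1)S$, then flatness gives $d(N_c,N_{c'})>8R$. We can thus split $e\Z$ into at most $(L+2)\sqrt{S/\eta}$ residue classes, to each of which Lemma \ref{local} applies with $H=2R$. For $S=2^{-i}D$ there are $i+1$ choices of $R$, so we may take
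\[
\beta=9(L+2)\,\eps\sqrt{D/\eta}\,\sum_{i\ge0}(i+1)2^{-i/2}\le108(L+2)\eta.
\]

Now assume \eqref{pair}, that is, $k(u(y)+w(y'))\le d(y,y')$ for all $y,y'$. Let $a\in G(u)$ and $b\in G(w)$, and put $s:=u(a)+w(b)$, $\sigma:=s-t$ and $r:=k(s)$. It suffices to prove
\begin{equation}\label{goal}
s\le h(d'(a,b))+256p^2\eta.
\end{equation}
This is clear if $\sigma<256\eta$, so we assume $\sigma\ge256\eta$. Let $(a_*,b_*)$ maximize
\[
(y,y')\mapsto k(u(y)+w(y'))-d(a,y)-d(b,y'),
\]
and define $s_*,\sigma_*,r_*$ from $(a_*,b_*)$ as $s,\sigma,r$ were defined from $(a,b)$. Then
\begin{equation}\label{max}
r_*-d(a,a_*)-d(b,b_*)\ge r,
\end{equation}
and hence $\sigma\le\sigma_*\le r_*\le D$. We work at the scale with $R/2<r_*\le R$ and $S/2<\sigma_*\le S$.

If $d(a_*,y)\le8R$, then maximality gives $k(u(y)+w(b_*))\le17r_*\le k(t+L\sigma_*)$, so $u(y)\le u(a_*)+LS$. Thus $a_*$ is flat for $u$, and similarly $b_*$ is flat for $w$. Put $\lambda:=k'(s_*)$. By \eqref{k} we have $\lambda\le2R/S$, so $\lambda/(2B)\le S/(48p)$. Choose $c\in e\Z$ with
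\[
c-u(a_*)=\frac{\lambda}{2B}+\theta,\qquad|\theta|\le\frac e2 .
\]
Then $a_*\in N_c$. For $y\in N_c$, the number $\xi:=u(y)-u(a_*)$ satisfies $|\xi|\le S/8$. Writing $W:=W_c$ and $\Phi:=\Phi_c$, we have
\begin{gather}
W(y)-W(a_*)=\lambda\xi+2B\theta\xi-B\xi^2\le\lambda\xi-\tfrac12B\xi^2+\tfrac12Be^2,\label{W1}\\
2R-W(a_*)\le2B\Bigl(\frac{\lambda}{2B}\Bigr)^2+2B\theta^2\le\tfrac12R+\tfrac12Be^2.\label{W2}
\end{gather}
Choose $N'$, $W'$ and $\Phi'$ in the same way for $w$ and $b_*$, and put $\zeta:=w(y')-w(b_*)$ for $y'\in N'$.

For $|x|\le S/4$, we have $\sigma_*+x\ge S/4$ and, by concavity, $k(s_*+x)\le3R/2$. So \eqref{k} gives $-k''(s_*+x)\le B/2$. Taylor's formula and \eqref{W1} yield, for $y\in N_c$ and $y'\in N'$,
\begin{align*}
d(y,y')\ge k(s_*+\xi+\zeta)&\ge r_*+\lambda(\xi+\zeta)-\tfrac12B(\xi^2+\zeta^2)\\
&\ge W(y)+W'(y')-\Gamma,
\end{align*}
where $\Gamma:=W(a_*)+W'(b_*)-r_*+Be^2$. By \eqref{W2} we have $\Gamma\ge2R$. It follows that $\Phi+\Phi'\le\Gamma$ on $\Omega$: we use $\Gamma\ge2R$ where one of the two functions vanishes, and the triangle inequality elsewhere. Since $\Phi(a)\ge W(a_*)-d(a,a_*)$ and $\Phi'(b)\ge W'(b_*)-d(b,b_*)$, inequalities \eqref{star} and \eqref{max} give
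\[
d'(a,b)\ge r-Be^2-2\eps .
\]
Concavity of $k$ gives $r_*/\sigma_*\le r/\sigma$, so $Be^2=48p\eta R/S\le96p\eta r/\sigma$. Also $\eps\le\eta r/\sigma$. Hence $d'(a,b)\ge r-98p\eta r/\sigma$. Finally, $h$ is convex and $0<h'(r)=1/k'(s)\le p\sigma/r$. Therefore $h(d'(a,b))\ge s-98p^2\eta$, which proves \eqref{goal}.
\end{proof}

\subsection{Lower estimates}

\begin{lem}\label{lower}
Put $b:=2$ if $1<p<+\infty$ and $b:=1$ if $p=+\infty$. There is $c_p>0$ with the following property. For any $N\in\N$, $\Lambda>0$ and $0<m\le1/(20N)$, there are finite mm-spaces $X,Y,Z$ of diameter at most $2\Lambda$ such that
\[
\conc(X,Y)\le2m,\qquad\conc(X\times_pZ,Y\times_pZ)\ge c_p\min\{Nm,\Lambda N^{-b}\}.
\]
\end{lem}

\begin{proof}
We first choose $t\in[1.4,1.5]$, $s_0\ge1.5$, $\tau\in(0,1/(10N)]$, $\eta\in(0,0.1]$ and $c_{ij}\in[1,2]$, $1\le i,j\le N$, such that $c_{ii}=3/2$ and
\begin{gather}
c_{ij}+c_{ji}\le3-2\eta\quad(i\ne j),\label{cyc}\\
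s_0+(i-j)\tau\le F_p(c_{ij},t),\qquad\gamma:=s_0-F_p(3/2-\eta,t)\ge c\,N^{-b},\label{gap}
\end{gather}
where $c>0$ depends only on $p$. For $p=+\infty$, take $\tau=\eta=1/(10N)$, $s_0=3/2$ and $t=3/2-\tau$. Put $c_{ij}:=3/2+(i-j)\tau$ for $i\ge j$, and $c_{ij}:=1$ for $i<j$. For $p<+\infty$, take $t=3/2$ and $s_0=h(3/2)$. There are $\tau_0,c_1\in(0,0.1]$, depending only on $p$, such that $1\le k\le2$ and $k''\le-2c_1$ on $[s_0-\tau_0,s_0+\tau_0]$. Put $\tau:=\tau_0/N$, $\eta:=c_1\tau^2$ and $c_{ij}:=k(s_0+(i-j)\tau)$. Then \eqref{cyc} follows from Taylor's formula, and $\gamma\ge h'(1)\eta$.

Let $X$ consist of points $x_1,\dots,x_N,y_1,\dots,y_N$ of mass $m$ and a point $o$ carrying the remaining mass, which is at least $0.9$. Put $d_X(x_i,y_j):=\Lambda c_{ij}$ and $d_X(x_i,x_j)=d_X(y_i,y_j):=\Lambda$ for $i\ne j$. Let the distances from $o$ to the other points be $\Lambda(1+l/(20N))$, $l=1,\dots,2N$, in any order. Let $Y$ be the same space, except that $d_Y(x_i,y_i):=\Lambda(3/2-\eta)$ for all $i$. Both are metric spaces, as all nonzero distances lie in $[\Lambda,2\Lambda]$.

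Clearly $\Lip(Y)\subset\Lip(X)$. For $u\in\Lip(X)$, condition \eqref{cyc} shows that $u(x_i)-u(y_i)>d_Y(x_i,y_i)$ holds for at most one $i$, and the same is true for $-u$. So $u$ agrees with a member of $\Lip(Y)$ outside two points of mass $m$, and $\conc(X,Y)\le2m$.

Let $Z:=\{0,1\}$ have distance $\Lambda t$ and the uniform measure. Suppose that
\[
\conc(X\times_pZ,Y\times_pZ)<\theta<\min\{1/20,\ \Lambda\gamma/2,\ \Lambda/(40N)\},
\]
and take a coupling $\pi$ for which the Hausdorff distance is less than $\theta$. It suffices to prove $Nm\le10\theta$. We denote both product metrics by $d$.

If $\pi(\{(\xi,\xi')\})>\theta$, then
\begin{equation}\label{pin}
|d(z,\xi)-d(z',\xi')|\le2\theta\quad\text{for $(z,z')$ outside a set of $\pi$-measure at most $2\theta$.}
\end{equation}
Indeed, $d(\cdot,\xi)$ is within $\theta$ of some $g\in\Lip(Y\times_pZ)$ outside a set of measure at most $\theta$. This set cannot contain $(\xi,\xi')$, so $g\le d(\cdot,\xi')+\theta$. This proves one of the two inequalities, and the other is symmetric.

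The points $o_i:=(o,i)$ have mass at least $0.45$ each, and the other points have total mass at most $0.1$. After interchanging $0$ and $1$ in $Y\times Z$ if necessary, we have $\pi(\{(o_0,o_0)\})>\theta$. Then \eqref{pin} gives $\pi(\{(o_1,o_0)\})\le2\theta$, so $\pi(\{(o_1,o_1)\})>\theta$. The map $(d(\cdot,o_0),d(\cdot,o_1))$ is the same on the two products, and its values at distinct points differ by at least $\Lambda/(20N)>2\theta$ in some coordinate. By \eqref{pin}, the diagonal has $\pi$-measure at least $1-4\theta$.

By \eqref{gap} there is $f\in\Lip(X\times_pZ)$ with $f(x_i,0)=\Lambda(s_0+i\tau)$ and $f(y_j,1)=\Lambda j\tau$. Take $g\in\Lip(Y\times_pZ)$ within Ky Fan distance less than $\theta$ of $f$. Since $\Lambda\gamma>2\theta$, for each $i$ we have $|f-g|>\theta$ at $(x_i,0)$ or at $(y_i,1)$. These points have mass $m/2$, so $Nm/2\le4\theta+\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
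We have $\conc\le1$ always. The upper bounds and the last inequality follow from Proposition \ref{key}, by changing one factor at a time. For $p=+\infty$ we use part (2) with $2\eps$ and $2D$, take $\eta=\sqrt{D\eps}$, and let $\kappa\to0$.

For $p=1$, the lower bound follows by comparing a point with two equal atoms at distance $\eps$; their observable distance is $\eps/2$. For $p>1$, apply Lemma \ref{lower} with $\Lambda=D/2$, $m=\eps/20$ and
\[
N=\bigl\lfloor\min\{(D/\eps)^{1/(b+1)},1/\eps\}\bigr\rfloor\ge1 .
\]
Since $\alpha=b/(b+1)$, we have $DN^{-b}\ge N\eps\ge\frac12\min\{1,D^{1-\alpha}\eps^\alpha\}$. This completes the proof.
\end{proof}

\section{Weak convergence of product spaces}

In this section we prove Theorem \ref{main}. The first lemma replaces a Cauchy sequence by one finite space, and the second deals with a finite factor. In both, $F_n\to F$ pointwise in $\Fi$.

\begin{lem}\label{unif}
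Let $\{X_n\}$ be $\conc$-Cauchy and let $\theta>0$. There is a finite mm-space $X$ such that, for all large $n$ and all mm-spaces $Z$,
\[
\conc(X_n\times_{F_n}Z,X\times_{F_n}Z)\le\theta .
\]
\end{lem}

\begin{proof}
Put $\kappa:=\theta/8$ and $\eta:=\theta/2$. Take $n_0$ with $\conc(X_n,X_{n_0})<\kappa/4$ for $n\ge n_0$. By \eqref{od} there is $D$ such that $\OD(X';-\kappa)<D$ whenever $\conc(X',X_{n_0})<\kappa/2$. Choose $\eps<\kappa/4$ so small that the bound in Proposition \ref{key}~(2) is less than $\theta$ for $F$. Then it is less than $\theta$ for $F_n$ if $n$ is large. Any finite $X$ with $\conc(X_n,X)<\eps$ for all large $n$ has the required property.
\end{proof}

\begin{lem}\label{finite}
Assume \eqref{B}. If $X$ is a finite mm-space and $Y_n\to\cQ$ weakly, then $X\times_{F_n}Y_n\to\cP_X\times_F\cQ$ weakly.
\end{lem}

\begin{proof}
Passing to a subsequence, we assume that $X\times_{F_n}Y_n$ converges weakly to $\cR$. By Lemmas \ref{lsc} and \ref{cube}, it suffices to show that any $(I,\nu)\in\cR$ with $I=[0,L]^N$ belongs to $\cP_X\times_F\cQ$. Take $1$-Lipschitz maps $f_n\colon X\times_{F_n}Y_n\to I$ whose laws converge to $\nu$, and fix $\eta>0$.

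Choose $t_0>0$ such that $\min\{L,\sup_tF(s,t)\}<F(s,t_0)+\eta$ for each of the finitely many values $s$ of $d_X$. By \eqref{B}, for large $n$ and all such $s$,
\begin{equation}\label{trunc}
\min\{L,F_n(s,t)\}\le F_n(s,\min\{t,t_0\})+\eta\quad\text{for all }t\ge0.
\end{equation}
Partition the cube $I^X$ into $K$ sets of diameter at most $\eta$. Let $A_{n,1},\dots,A_{n,K}$ be their preimages under $y\mapsto(f_n(x,y))_{x\in X}$. We define a $1$-Lipschitz map
\[
q_n\colon Y_n\to[0,t_0]^K,\qquad q_n(y):=\bigl(\min\{t_0,d_{Y_n}(y,A_{n,i})\}\bigr)_{i=1}^K ,
\]
where the distance to the empty set is $+\infty$. Let $x,x'\in X$, $y\in A_{n,i}$ and $y'\in Y_n$. Moving $y$ within $A_{n,i}$ changes $f_n(x,y)$ by at most $\eta$. Using \eqref{trunc} and the $i$-th coordinate of $q_n$, we get
\begin{align*}
\|f_n(x,y)-f_n(x',y')\|&\le\eta+\min\{L,F_n(d_X(x,x'),d_{Y_n}(y',A_{n,i}))\}\\
&\le2\eta+F_n(d_X(x,x'),\|q_n(y)-q_n(y')\|).
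\end{align*}
Put $Y_n':=([0,t_0]^K,(q_n)_*m_{Y_n})\prec Y_n$. McShane's extension and truncation give $1$-Lipschitz maps $g_n\colon X\times_{F_n}Y_n'\to I$ with $\|g_n(x,q_n(y))-f_n(x,y)\|\le\eta$.

Since $K$ and $t_0$ do not depend on $n$, along a subsequence $Y_n'$ $\square$-converges to some $Y'\in\cQ$, and the laws of $g_n$ converge to some $\nu'$ with $\prok(\nu,\nu')\le\eta$. By Lemmas \ref{mpf}~(2) and \ref{cube}, $(I,\nu')\prec X\times_FY'$. Thus $(I,\nu')\in\cP_X\times_F\cQ$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
Assume first that all $F_n$ are isotones, and let $\theta>0$. In case (1), we apply Lemma \ref{unif} to each factor. The products are then eventually within $\conc$-distance $2\theta$ of a sequence $X\times_{F_n}Y$, which $\square$-converges. Hence they are $\conc$-Cauchy. In case (2), Lemmas \ref{unif} and \ref{finite} show that the products are eventually within $\rho$-distance $\theta$ of a weakly convergent sequence. In both cases the products converge weakly.

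To identify the limit, take approximations $\{X_n'\}$ of $\cP$ and $\{Y_n'\}$ of $\cQ$, and let the triples $(X_n,Y_n,F_n)$ and $(X_n',Y_n',F)$ alternate. By Theorem \ref{facts}~(2), the resulting sequence satisfies the same assumptions, so its products converge. The limit is that of $X_n'\times_FY_n'$, which is $\cP\times_F\cQ$ by Lemma \ref{lsc}.

For general $F_n$ satisfying \eqref{A}, put
\[
F_n^-(s,t):=\inf_{s'\ge s,\,t'\ge t}F_n(s',t'),\qquad F_n^+(s,t):=\sup_{s'\le s,\,t'\le t}F_n(s',t').
\]
These are subadditive isotones, and they vanish and are continuous at the origin. They converge pointwise to $F$, by \eqref{A} and Lemma \ref{mpf}~(2) respectively. For large $n$ we have $F_n^-(1,0),F_n^-(0,1)>0$, and then $F_n^-$ vanishes only at the origin by subadditivity. So $F_n^\pm\in\Fi$ for large $n$.

Condition \eqref{B} clearly passes to $F_n^-$. It also passes to $F_n^+$, since for any $\delta>0$, Lemma \ref{mpf}~(1) gives
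\[
\sup_tF_n^+(s,t)\le\max_{s'\in\delta\Z\cap[0,s]}\,\sup_tF_n(s',t)+2F_n(\delta,0).
\]
Now
\[
X_n\times_{F_n^-}Y_n\prec X_n\times_{F_n}Y_n\prec X_n\times_{F_n^+}Y_n,
\]
and the two outer sequences converge weakly to $\cP\times_F\cQ$. Hence so does the middle one. In case (1) the limit is concentrated, so the middle sequence is Cauchy by Theorem \ref{facts}~(2).
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
By Theorem \ref{facts}~(2), each of the two convergence statements implies that concentration to mm-spaces passes to the products. So \eqref{A} follows from the necessity part of \cite[Theorem 1.1]{K1}.

Suppose that \eqref{B} fails at $s$. There are $c>\sup_tF(s,t)$, an infinite set $J\subset\N$, and numbers $t_n$ with $F_n(s,t_n)>c$ for $n\in J$. Lemma \ref{mpf}~(2) forces $t_n\to+\infty$ along $J$. Put $t_n:=n$ for $n\notin J$. Let $X$ and $Y_n$ consist of two equal atoms at distances $s$ and $t_n$ respectively, where distance zero means one point. Then $Y_n$ converges weakly to the pyramid $\cQ$ of all such spaces. Every member of $\cP_X\times_F\cQ$ has diameter at most $\sup_tF(s,t)$.

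For $n\in J$, the distance from a point of $X\times_{F_n}Y_n$, truncated at $c$, takes each of the values $0$ and $c$ with probability at least $1/4$. So any weak limit of the products contains a space of diameter $c$, and the convergence statement in (2) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By symmetry we assume that $\cP$ is concentrated. Let $\cP_n\to\cP$ and $\cQ_n\to\cQ$. Using approximations and Lemma \ref{lsc}, choose $X_n$ and $Y_n$ such that $X_n$, $Y_n$ and $X_n\times_FY_n$ are within $\rho$-distance $1/n$ of $\cP_n$, $\cQ_n$ and $\cP_n\times_F\cQ_n$ respectively. Then $\{X_n\}$ is $\conc$-Cauchy, and Theorem \ref{main}~(2) applies.
\end{proof}

\section{The necessity of the Cauchy assumption}

In this section we prove Theorem \ref{counter}. Let $\Gamma:=\mathrm{SL}_3(\Z)$, with generators $\sigma_1,\dots,\sigma_k$. This group has property (T) (see \cite{BHV}). Applying it to the indicator function of a set minus its mean, we obtain $h>0$ such that
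\begin{equation}\label{T}
\max_i|\sigma_iA\mathbin{\triangle}A|\ge h\,\frac{|A|\,|V\setminus A|}{|V|}
\end{equation}
for every finite transitive $\Gamma$-set $V$ and every $A\subset V$. The groups $G_q:=\mathrm{SL}_3(\Z/q\Z)$ are quotients of $\Gamma$. If $q$ and $q'$ are coprime, then $\Gamma$ acts transitively on $G_q\times G_{q'}\cong G_{qq'}$ by left multiplication. If $q'$ divides $q$, the function $(g,g')\mapsto\bar g^{-1}g'$ is invariant, where $\bar g$ is the reduction of $g$ modulo $q'$. We construct mm-spaces whose products detect this difference.

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $0<c_0<\min\{F(1,0),F(0,1)\}$. Let $(r,r')$ maximize $st$ on the compact set $\{F(s,t)\le c_0\}$. Then $r,r'>0$, and
\begin{equation}\label{pareto}
s\ge r,\quad t\ge r',\quad F(s,t)\le c_0\quad\Longrightarrow\quad(s,t)=(r,r').
\end{equation}
Put $c:=\min\{F(2r,0),F(0,2r')\}$. Choose $\eta>0$ with $F(\eta,\eta)<c$, and an integer $\ell\ge\max\{3,2(r+r')/\eta\}$.

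Let $K$ be the graph formed by $k$ cycles of length $\ell$ sharing one vertex $v_0$, with graph distance $d_K$. We label its oriented edges by elements $\gamma_{vw}=\gamma_{wv}^{-1}$ of $\Gamma$. One edge of the $i$-th cycle gets the label $\sigma_i$, and the remaining edges get the identity.

For $q\ge2$, the space $X^q$ consists of the points $(v,g)\in K\times G_q$ and of two {\it anchors} $o_v^+,o_v^-$ for each vertex $v$. We join $(v,g)$ to $(w,\gamma_{vw}g)$ by an edge of length $\eta$ whenever $v$ and $w$ are adjacent. We join both $o_v^\pm$ to every $(v,g)$ by edges of length $r$. We give $X^q$ the path metric, and define $Y^q$ in the same way with $r'$ in place of $r$. Projecting paths to $K$ and lifting them, we see that in $X^q$
\begin{equation}\label{anchor}
d(o_v^\pm,(w,g))=r+\eta\,d_K(v,w),
\end{equation}
and that distinct anchors over $v$ and $w$ are at distance $2r+\eta\,d_K(v,w)$. The same holds in $Y^q$ with $r'$. In particular, the diameters are bounded independently of $q$.

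Choose positive probability vectors $(a_i)$ and $(a_j')$, indexed by the anchors, such that all products $a_ia_j'$ are distinct. Choose $\tau\in(0,1)$ with $2\tau<(1-\tau)^2\min a_ia_j'$. The anchors get the masses $(1-\tau)a_i$ in $X^q$ and $(1-\tau)a_j'$ in $Y^q$. The mass $\tau$ is spread uniformly over $K\times G_q$.

Consider $Z=X^q\times_FY^{q'}$ with metric $d$, and let $O\subset Z$ be the set of pairs of anchors. The points of $O$ have distinct masses $m(o)$, each larger than the mass of $Z\setminus O$. Let $L\ge c$ bound the diameters of all such $Z$, and put
\[
\Phi:=(d(\cdot,o))_{o\in O}\colon Z\to[0,L]^O,\qquad\lambda:=\Phi_*m_Z .
\]
By \eqref{anchor}, the finitely supported measure $\lambda$ does not depend on $q$ or $q'$.

For a vertex $v$, let $D_v:=(\{v\}\times G_q)\times(\{v\}\times G_{q'})$, which we identify with $G_q\times G_{q'}$. Let $C_v\subset[0,L]^O$ be the closed set on which the four coordinates indexed by $(o_v^\pm,o_v^\pm)$ are at most $c_0$. For $x\in X^q$, the larger of the distances from $x$ to $o_v^+$ and $o_v^-$ is at least $r$, with equality exactly when $x\in\{v\}\times G_q$. Together with the same fact for $Y^{q'}$ and \eqref{pareto}, this gives
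\begin{equation}\label{block}
\Phi^{-1}(C_v)=D_v .
\end{equation}

Put $I:=[0,L]^O\times[0,L]$. Let $\mathcal N$ be the set of probability measures $\nu$ on $I$ with first marginal $\lambda$ such that, for every $v$, the last coordinate has conditional law $\frac12(\delta_0+\delta_c)$ on $C_v\times[0,L]$. Since $\lambda$ has finite support, $\mathcal N$ is weakly compact.

\begin{claim}\label{yes}
If $q'$ is an odd prime dividing $q$, then $(I,\nu)\prec X^q\times_FY^{q'}$ for some $\nu\in\mathcal N$.
\end{claim}

\begin{proof}
The group $G_{q'}$ has even order, so we can take $S\subset G_{q'}$ containing exactly half of its elements. Let $A\subset\bigcup_vD_v$ be the set defined by $\bar g^{-1}g'\in S$. It contains half of each $D_v$.

Suppose that $(g_1,g_1')\in D_v$ and $(g_2,g_2')\in D_w$ are at distance less than $c$. Their distances in the two factors are less than $2r$ and $2r'$, so shortest paths in the factors avoid the anchors. These paths project to two walks from $v$ to $w$ having fewer than $\ell$ edges in total. The union of the walks is thus a tree, and the labels along them have the same product $\gamma$. Hence $(g_2,g_2')=(\gamma g_1,\gamma g_1')$, and both points or neither lie in $A$.

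Consequently $\varphi:=\min\{c,d(\cdot,A)\}$ equals $c$ on each $D_v\setminus A$. By \eqref{block}, the law of the $1$-Lipschitz map $(\Phi,\varphi)$ belongs to $\mathcal N$.
\end{proof}

\begin{claim}\label{no}
Let $q_n$ and $q_n'$ be coprime, and let $Z_n:=X^{q_n}\times_FY^{q_n'}$ converge weakly to $\cR$. Then $(I,\nu)\notin\cR$ for every $\nu\in\mathcal N$.
\end{claim}

\begin{proof}
Otherwise, Lemma \ref{cube} gives $1$-Lipschitz maps $f_n=(\Psi_n,\psi_n)\colon Z_n\to I$ whose laws converge to some $\nu\in\mathcal N$. Passing to a subsequence, we assume that $\Psi_n(o)$ converges to a point $\xi^o$ for each $o\in O$. Then
\[
\sum_{o\in O}m(o)\,\delta_{\xi^o}\le\lambda .
\]
The measure $\lambda$ has an atom of mass exactly $m(o)$ at $\Phi(o)$, and its other atoms are lighter than every $m(o)$. So the heaviest $o$ has $\xi^o=\Phi(o)$ and exhausts this atom. Continuing in order of decreasing mass, we find $\xi^o=\Phi(o)$ for all $o$. In particular, the $o$-th coordinate of $\Psi_n(o)$ tends to zero. Since $\Psi_n$ is $1$-Lipschitz, there are $\eps_n\to0$ such that $\Psi_n\le\Phi+\eps_n$ on $Z_n$ in every coordinate.

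By \eqref{block}, any subsequential limit of $(f_n)_*(m_{Z_n}|_{D_v})$ is therefore supported in $C_v\times[0,L]$. It is at most $\nu$ and has total mass $\lambda(C_v)$, so it equals the restriction of $\nu$ to $C_v\times[0,L]$. Hence the law of $\psi_n$ for the uniform measure on $D_v$ converges to $\frac12(\delta_0+\delta_c)$.

Let $A_{n,v}\subset G_{q_n}\times G_{q_n'}$ be the set $D_v\cap\{\psi_n<c/2\}$. Its density tends to $1/2$. For adjacent $v$ and $w$, multiplication by $\gamma_{vw}$ is a bijection $D_v\to D_w$ which moves each point by at most $F(\eta,\eta)<c$. Outside subsets of $D_v$ and $D_w$ of density tending to zero, $\psi_n$ is within $(c-F(\eta,\eta))/3$ of $0$ or of $c$. So the density of $\gamma_{vw}A_{n,v}\mathbin{\triangle}A_{n,w}$ tends to zero. Going around the $i$-th cycle, we see that the density of $\sigma_iA_{n,v_0}\mathbin{\triangle}A_{n,v_0}$ tends to zero for every $i$. This contradicts \eqref{T}.
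\end{proof}

Put $X_n:=X^{n!}$ for $n\ge2$. Reduction modulo $n!$ shows that $X_n\prec X_{n+1}$, so $X_n$ converges weakly to a pyramid $\cP$ containing all $X_n$. By the compactness of $\Pi$ and $\mathcal N$ and by Claim \ref{yes}, there are primes $p_n>n$ such that $Y_n:=Y^{p_n}$ converges weakly to a pyramid $\cQ$ and
\[
(I,\nu_n)\prec X_{p_n}\times_FY_n,\qquad\nu_n\to\nu\in\mathcal N .
\]
Every subsequential limit of $X_{p_n}\times_FY_n$ contains $(I,\nu)$. By Claim \ref{no}, no subsequential limit of $X_n\times_FY_n$ does. Using $X_n$ for odd $n$ and $X_{p_n}$ for even $n$, we obtain a sequence converging weakly to $\cP$ whose products with $Y_n$ do not converge.

Next, Lemma \ref{lsc} applied to $X_n\times_FY_n$ shows that $(I,\nu)\notin\cP\times_F\cQ$, whereas $(I,\nu_n)\in\cP\times_F\cP_{Y_n}$. So $\cP\times_F\cP_{Y_n}$ does not converge to $\cP\times_F\cQ$.

Finally, a separately continuous extension of the product would coincide with $\times_F$ on $\Pi\times\Pi$. This follows from Lemma \ref{lsc}, by using approximations in one variable after the other. We have just seen that $\times_F$ is not separately continuous, so no such extension exists. This completes the proof.
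\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe, and A.~Valette, \emph{Kazhdan's property (T)}, New Mathematical Monographs 11, Cambridge University Press, 2008.

\bibitem{B} A.~Bernshteyn, \emph{Multiplication of weak equivalence classes may be discontinuous}, arXiv:1803.09307.

\bibitem{CDJS} D.~Chakrabarty, K.~Dixit, M.~Jha, and C.~Seshadhri, \emph{Property testing on product distributions: optimal testers for bounded derivative properties}, arXiv:1404.0718.

\bibitem{EKM} S.~Esaki, D.~Kazukawa, and A.~Mitsuishi, \emph{Invariants for Gromov's pyramids and their applications}, arXiv:2308.01620.

\bibitem{GSV} N.~Gigli, K.~Suzuki, and S.~Vincini, \emph{Pyramids and extended metric measure spaces}, arXiv:2607.26626.

\bibitem{G} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Modern Birkh\"auser Classics, Birkh\"auser, 2007.

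\bibitem{K1} D.~Kazukawa, \emph{Concentration of product spaces}, arXiv:1909.11910.

\bibitem{K2} D.~Kazukawa, \emph{Convergence of metric transformed spaces}, arXiv:2008.04038.

\bibitem{N} H.~Nakajima, \emph{Box distance and observable distance via optimal transport}, arXiv:2204.04893.

\bibitem{S} T.~Shioya, \emph{Metric measure geometry}, IRMA Lectures in Mathematics and Theoretical Physics 25, EMS Publishing House, 2016.

\bibitem{T} D.~M.~Topkis, \emph{Minimizing a submodular function on a lattice}, Oper. Res. \textbf{26} (1978), 305--321.

\end{thebibliography}

\end{document}
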